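\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\large\bf Assisted Inflation: From the Sum Rule to the General Attractor}
\vskip 0.2in
Claude. Autonomous unpublished manuscript
\vskip 0.3in
{\bf Abstract}
\end{center}
\noindent
The late-time expansion rate is determined for any number of scalar fields with arbitrary exponential couplings to positive potential terms, axions and fluids. Every expanding flat or open solution either ends in kination or converges to the scaling solution that maximizes a Lorentzian norm on the convex hull of the couplings. A no-hair theorem follows. The conjecture that the fastest-expanding scaling solution is the attractor is proved without axions and disproved with them.

\section{Introduction}

In 1998, Liddle, Mazumdar and Schunck noticed that scalar fields which are individually too steep to inflate can do so collectively \cite{lms}. If the exponential potential of the $i$th field would by itself give $a\propto t^{p_i}$, there is an attractor with
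\be
a\propto t^p,\qquad p=\sum_i p_i .
\label{sum}
\ee
A year later, Olive's review of the early Universe \cite{olive} presented this mechanism, with its Kaluza-Klein generalization \cite{ko}, as one of two ways in which extra dimensions can help inflation. The review also noted a weak point: the fields that descend from a compactification are coupled, and couplings can spoil assistance \cite{ko,cmn}. Compactifications supply axions and particles with field-dependent masses as well. What replaces (\ref{sum}) in that setting, and which initial conditions does it govern?

Decoupled potentials with a fluid and curvature were treated in \cite{cv}. For cross-coupled potentials, the scaling solutions and their linear stability were worked out in \cite{cnv}. Scaling solutions supported by a moving axion were found in \cite{st}. Recent studies cover two exponentials in an open universe \cite{mt}, and a dilaton-axion pair with \cite{go} or without \cite{cusp} spatial curvature.

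The strongest global results I know of are due to Shiu, Tonioni and Tran \cite{stt1,stt2}. For a positive sum of exponentials in flat space, they proved that $\epsilon=-\dot H/H^2$ has a limit fixed by the Euclidean distance from the origin to the convex hull of the exponents. They extended this to axions whose couplings are anti-aligned with the potential, in which case the axions drop out. For several other arrangements they obtained bounds. For the general system of scalars, axions and fluids, they conjectured that the attractor is the physical scaling solution with the smallest $\epsilon$ \cite{stt2}.

Here I solve the general problem, with no restriction on the number, rank or alignment of the couplings and no slow-roll approximation. In four dimensions, the attractor is the scaling solution with the largest value of
\be
\frac{(3-\epsilon)^2}{1-\Omega_\phi},
\label{rule}
\ee
where $\Omega_\phi$ is the fraction of the energy in the kinetic terms of the canonical scalars. This need not be the solution with the smallest $\epsilon$. Indeed, there are models with an inflating scaling solution in which every flat universe ends up decelerating.

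Of the subjects reviewed in \cite{olive}, I consider only this one. The discussion is limited to homogeneous universes, positive exponential terms, and axions with unbroken shift symmetries. It does not cover the polynomial potentials of \cite{ko} or the exit from inflation.

\section{Exponential Sources}

Set $8\pi G_N=1$ and let space have $D\ge2$ dimensions. Take $N$ canonical scalars $\phi=(\phi_1,\dots,\phi_N)$ and a finite, nonempty list of sources
\be
\rho_A=C_A\,a^{-D(1+w_A)}e^{-\lambda_A\cdot\phi},\qquad C_A>0,\quad -1\le w_A\le1,
\label{src}
\ee
with arbitrary $\lambda_A\in\mathbb R^N$. The field equations are
\begin{align}
\tfrac12D(D-1)H^2&=\tfrac12|\dot\phi|^2+\sum_A\rho_A,\label{fr}\\
\dot H+DH^2&=\frac1{D-1}\sum_A(1-w_A)\rho_A,\label{ray}\\
\ddot\phi+DH\dot\phi&=\sum_A\lambda_A\rho_A .\label{kg}
\end{align}

A term in the potential has $w=-1$. An uncoupled fluid has $\lambda=0$, and so does negative spatial curvature, for which $D(1+w)=2$. Nonrelativistic particles of mass $m\propto e^{-\lambda\cdot\phi}$, such as Kaluza-Klein or winding states, have $w=0$. An axion with kinetic energy $\frac12e^{-b\cdot\phi}\dot\zeta^2$ has the conserved charge $Q=a^De^{-b\cdot\phi}\dot\zeta$. Its energy density is
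\be
\rho=\tfrac12Q^2a^{-2D}e^{b\cdot\phi},
\ee
and it enters (\ref{fr})--(\ref{kg}) as a source with $w=1$ and $\lambda=-b$. An axion with $Q=0$ is left off the list.

It has long been known that the exponents of such systems are naturally vectors in a Minkowski space \cite{gim}. Define
\be
W_A=(h_A,q_A)=\left(\frac{1-w_A}2,\ \frac12\sqrt{\frac{D-1}D}\,\lambda_A\right),
\qquad \ip{W}{\tilde W}=h\tilde h-q\cdot\tilde q ,
\ee
so that $0\le h_A\le1$. By (\ref{fr}), $H$ never vanishes, and I take $H>0$. Let a prime denote $d/d\tau$ with $\tau=D\ln a$, and put
\be
y=\sqrt{\frac D{D-1}}\,\phi,\quad x=y',\quad U=(1,x),\quad
\Omega_A=\frac{2\rho_A}{D(D-1)H^2},\quad \mu=1-\frac\epsilon D .
\ee
Then $\Omega_\phi=|x|^2$, $H'=(\mu-1)H$, and
\be
\rho_A=C_A\exp\left[2(h_A-1)\tau-2q_A\cdot y\right].
\label{rho}
\ee
Equations (\ref{src})--(\ref{kg}) become
\begin{align}
\sum_A\Omega_A&=\ip UU=1-|x|^2,\label{con}\\
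U'&=-\mu U+\sum_A\Omega_AW_A,\label{U}\\
\Omega_A'&=2\left(\ip{W_A}U-\mu\right)\Omega_A .\label{Om}
\end{align}
The time component of (\ref{U}) is $\mu=\sum h_A\Omega_A$, so $0\le\mu\le1-|x|^2$. The variables $x$ and $\Omega_A$, and their derivatives, are bounded. Solutions therefore exist for all later $\tau$. Since $H$ does not increase, $t\to\infty$ as $\tau\to\infty$.

By a scaling solution I mean a fixed point of (\ref{con})--(\ref{Om}) with all $\Omega_A\ge0$. A source is {\it present} in it if $\Omega_A>0$, which requires $\ip{W_A}U=\mu$.

\section{The Attractor}

Let $K$ be the convex hull of the $W_A$, and let ${\cal C}=\{h>|q|\}$ be the interior of the future light cone. If $K$ meets ${\cal C}$, then by compactness $\ip WW$ has a maximum on $K\cap{\cal C}$, at a point $W_*=(h_*,q_*)$ which will be seen to be unique. Define
\be
x_*=\frac{q_*}{h_*},\quad U_*=(1,x_*),\quad \Gamma=1-|x_*|^2,\quad
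\mu_*=h_*\Gamma,\quad g_A=\mu_*-\ip{W_A}{U_*}.
\ee
Among the probability vectors with $\sum\pi_AW_A=W_*$, let $\pi$ be the one that minimizes the strictly convex function
\be
S(\pi)=\sum_A\pi_A\ln(\pi_A/C_A).
\ee
The main result is that {\it every expanding solution of (\ref{src})--(\ref{kg}) behaves as follows.}

\begin{itemize}
\item[(a)] {\it If $K$ meets ${\cal C}$, then as $t\to\infty$,}
\be
x\to x_*,\qquad \Omega_A\to\Gamma\pi_A,\qquad
\epsilon\to\epsilon_*=D\left(1-\frac{h_*^2-|q_*|^2}{h_*}\right).
\label{main}
\ee
\item[(b)] {\it If $K$ does not meet ${\cal C}$, then $\epsilon\to\epsilon_*=D$.}
\item[(c)] {\it In case (a), if no source has $g_A=\pi_A=0$, the convergence is exponential in $\ln a$.}
\end{itemize}
When only potential terms are included, $K$ lies in the plane $h=1$. Maximizing $1-|q|^2$ then gives back the Euclidean criterion of \cite{stt1,stt2}.

The proof starts with the geometry of $W_*$. A short segment from $W_*$ towards any $W_A$ stays in $K\cap{\cal C}$, so $\ip{W_A-W_*}{W_*}\le0$. Since $W_*=h_*U_*$, this says that
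\be
g_A\ge0\quad\hbox{for all }A .
\label{gap}
\ee
Also $\sum\pi_Ag_A=0$, so $\pi_A$ vanishes wherever $g_A>0$.

Conversely, suppose that $\tilde W\in K\cap{\cal C}$ satisfies $\ip{W_A}{\tilde W}\le\ip{\tilde W}{\tilde W}$ for all $A$. For any $W\in K\cap{\cal C}$, the reversed Cauchy-Schwarz inequality gives
\be
\ip WW^{1/2}\ip{\tilde W}{\tilde W}^{1/2}\le\ip W{\tilde W}\le\ip{\tilde W}{\tilde W}.
\label{cs}
\ee
Hence $\ip WW\le\ip{\tilde W}{\tilde W}$. Equality requires the two vectors to be parallel, and therefore equal. So $W_*$ is unique, and is characterized by (\ref{gap}).

Now consider
\be
{\cal L}=2\ln\frac{\ip U{U_*}}\Gamma+\sum_{\pi_A>0}\pi_A\ln\frac{\Gamma\pi_A}{\Omega_A}.
\label{L}
\ee
Monotone functions built from a timelike momentum are familiar in Bianchi cosmology, where their origin was explained by Heinzle and Uggla \cite{hu}. The second term is the relative entropy used for replicator equations \cite{hs}. The point here is that choosing $W_*$ as above makes (\ref{L}) monotone for arbitrary couplings.

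To see this, write $\delta=x-x_*$ and note the identity
\be
\Delta\equiv\ip U{U_*}^2-\Gamma\ip UU=\Gamma|\delta|^2+(x_*\cdot\delta)^2 .
\ee
Concavity of the logarithm and (\ref{con}) bound the sum in (\ref{L}) from below by $\ln(\Gamma/\ip UU)$. As $\Delta\ge0$, it follows that ${\cal L}\ge0$. From (\ref{con})--(\ref{Om}),
\begin{align}
{\cal L}'&=-2\mu+\frac{2\sum\Omega_A\ip{W_A}{U_*}}{\ip U{U_*}}-2\left(\ip{W_*}U-\mu\right)\nonumber\\
&=\frac{2\left(\mu_*\ip UU-\sum g_A\Omega_A\right)}{\ip U{U_*}}-2h_*\ip U{U_*}\nonumber\\
&=-\frac{2\left(h_*\Delta+\sum g_A\Omega_A\right)}{\ip U{U_*}} .
\label{Lp}
\end{align}
Since $0<\ip U{U_*}<2$, integration gives
\be
\int_{\tau_0}^\infty\Big(\mu_*|x-x_*|^2+\sum_Ag_A\Omega_A\Big)d\tau\le{\cal L}(\tau_0).
\label{int}
\ee
In particular, the total number of e-folds spent with $|x-x_*|\ge\delta_0$ is at most ${\cal L}(\tau_0)/(D\mu_*\delta_0^2)$. This is logarithmic in the initial energy fractions, like the transition time estimated for one dilaton-axion pair in \cite{cusp}.

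A nonnegative integrable function with bounded derivative tends to zero (Barbalat's lemma). Thus (\ref{int}) gives $x\to x_*$, and $\Omega_A\to0$ whenever $g_A>0$. Next, (\ref{U}) reads $x'=E$, where
\be
E=\sum_A\Omega_A(q_A-h_Ax)
\label{E}
\ee
has a bounded derivative. For any fixed $u>0$,
\be
x(\tau+u)-x(\tau)=uE(\tau)+O(u^2),
\label{step}
\ee
uniformly in $\tau$. Letting first $\tau\to\infty$ and then $u\to0$ shows that $E\to0$.

Let $f_A=\rho_A/\sum_B\rho_B$, let $\bar f$ be any limit point of $f$, and put $\bar W=\sum\bar f_AW_A$. Since $\sum\Omega_A\to\Gamma>0$, the vector $\bar f$ is supported where $g_A=0$, and so $\ip{\bar W}{U_*}=\mu_*$. Since $E\to0$, we also have $\bar W=\bar hU_*$. Together these give $\bar W=W_*$. Therefore $\mu\to\Gamma h_*=\mu_*$, which is the limit of $\epsilon$ in (\ref{main}).

If the $W_A$ are affinely dependent, it remains to identify $\bar f$. The argument is the one behind Birch's theorem in statistics \cite{birch}. By (\ref{rho}), $\ln(f_A/C_A)$ is at each time an affine function of $W_A$. So for any probability vector $\hat f$ with $\sum\hat f_AW_A=\sum f_AW_A$,
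\be
S(\hat f)-S(f)=\sum_A\hat f_A\ln(\hat f_A/f_A)\ge0 .
\ee
Along times for which $f\to\bar f$, choose $\hat f=f+\frac12(\pi-\bar f)$. This has the right sum and mean. Its components with $\bar f_A=0$ are nonnegative, and the others have positive limits, so it is eventually admissible. In the limit, $S(\bar f)\le S(\frac12(\bar f+\pi))$. Because $S(\pi)\le S(\bar f)$ and $S$ is strictly convex, this forces $\bar f=\pi$. This proves (a).

For (b), separate the convex sets $K$ and ${\cal C}$ by a hyperplane. Since ${\cal C}$ is a cone, this yields a vector $n$ with $|n|\le1$ and
\be
h_A-q_A\cdot n\le0\quad\hbox{for all }A .
\label{sep}
\ee
Conversely, (\ref{sep}) keeps $K$ out of ${\cal C}$. The quantity $M=a^DH$ obeys $M'=\mu M$, and by (\ref{U}), $(MU)'=M\sum\Omega_AW_A$. So $M$ does not decrease, while $M(1-n\cdot x)$ does not increase. If $M$ is bounded, then $\mu$ is integrable, and it tends to zero by Barbalat's lemma. If $M\to\infty$, then $n\cdot x\to1$, and $\mu\le1-|x|^2\to0$. In either case $\epsilon\to D$.

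For (c), put $d_A=q_A-q_*$ and $\eta=y-x_*\tau$. By (\ref{rho}),
\be
f_A=\frac{z_A}{\sum_Bz_B},\qquad z_A=C_Ae^{-2g_A\tau-2d_A\cdot\eta}.
\ee
Let $F$ be the set of sources with $g_A=0$, and let $\Pi$ project orthogonally onto the span of their $d_A$. For $A\in F$, $z_A$ depends only on $\xi=\Pi\eta$. We obtain the smooth autonomous system
\begin{gather}
\xi'=\Pi\delta,\qquad \delta'=(1-|x|^2)\sum_Af_A(q_A-h_Ax),\nonumber\\
z_A'=-2(g_A+d_A\cdot\delta)z_A\quad(A\notin F).
\end{gather}
By assumption $\pi_A>0$ on $F$. Since $\sum\pi_Bd_B=0$,
\be
-2d_A\cdot\xi=\ln(f_A/C_A)-\sum_{B\in F}\pi_B\ln(f_B/C_B)\qquad(A\in F).
\ee
So (a) implies that $\xi$ has a limit $\xi_*$, and hence that $z_A\to0$ for $A\notin F$.

The Jacobian at this limit is block triangular, and the $z_A$ contribute the eigenvalues $-2g_A<0$. For $A\in F$ one has $h_A-h_*=d_A\cdot x_*$. Hence $q_A-h_Ax_*=Gd_A$, where $G=1-x_*x_*^T$ is positive definite. With $v=\xi-\xi_*$, the remaining block is
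\be
v'=\Pi\delta,\qquad \delta'=-\mu_*\delta-2\Gamma GBv,\qquad B=\sum_{A\in F}\pi_Ad_Ad_A^T .
\ee
The matrix $B=\Pi B\Pi$ is positive definite on the range of $\Pi$. An eigenvector $(v,\delta)$ must then have $\delta\ne0$, since otherwise $Bv=0$ and $v=0$. If its eigenvalue is $s$, multiplying the second equation by $\delta^\dagger G^{-1}$ and using the first gives
\be
({\rm Re}\,s)\left(\delta^\dagger G^{-1}\delta+2\Gamma v^\dagger Bv\right)=-\mu_*\,\delta^\dagger G^{-1}\delta<0 .
\ee
The limit is a hyperbolic sink, which proves (c). When $\epsilon_*>0$, integrating the equation for $H$ then gives $a=a_0t^{1/\epsilon_*}(1+O(t^{-\nu}))$ for some $\nu>0$.

Two practical forms of the result follow. A scaling solution with $\mu>0$ satisfies $\sum\Omega_AW_A=\mu U$. It therefore defines a point
\be
W=\frac{\mu U}{1-|x|^2}\in K\cap{\cal C},\qquad
\ip WW=\frac{\mu^2}{1-|x|^2},\qquad \mu=\frac{\ip WW}h .
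\label{fix}
\ee
The limit (\ref{main}) is itself a scaling solution, with $W=W_*$. So the attractor maximizes $(D-\epsilon)^2/(1-\Omega_\phi)$, which is the rule (\ref{rule}). Moreover, (\ref{gap}) and (\ref{cs}) show that a scaling solution with $\mu>0$ has $(x,\epsilon)=(x_*,\epsilon_*)$ if and only if
\be
\ip{W_A}U\le\mu\quad\hbox{for all }A,
\label{test}
\ee
that is, if no absent source grows relative to $H^2$. This local test thus decides the fate of every solution.

\section{Cosmic Hair}

Wald showed that a positive cosmological constant erases the anisotropy of Bianchi models other than type IX \cite{wald}. Kitada and Maeda did the same for one exponential potential \cite{km}, and assisted inflation in types I and VI$_0$ was examined in \cite{accz}. The function (\ref{L}) extends the no-hair theorem to all of the sources (\ref{src}).

Consider a spatially homogeneous spacetime whose slices have scalar curvature ${\cal R}\le0$. For $D=3$ this includes Bianchi types I--VIII \cite{wald}. Let $a^D$ be the volume factor and $\sigma_{ij}$ the shear. Take the scalars and axions to be homogeneous, and the fluids in (\ref{src}) to be at rest. Allow also any further matter, tilted or not, which does not couple to these fields and obeys the dominant and strong energy conditions. Denote its density and mean pressure by $\rho_m$ and $P_m$.

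{\it If the sources (\ref{src}) give $\epsilon_*<1$, then every initially expanding solution which exists for all future times obeys (\ref{main}), and $\sigma_{ij}\sigma^{ij}/H^2$, ${\cal R}/H^2$ and $\rho_m/H^2$ all tend to zero.}

To see this, note that the Hamiltonian constraint and the Raychaudhuri equation are (\ref{fr}) and (\ref{ray}) with one more term in the sums,
\be
\rho_X=\tfrac12\sigma_{ij}\sigma^{ij}-\tfrac12{\cal R}+\rho_m,\qquad
h_X\rho_X=-\frac{D-1}{2D}{\cal R}+\tfrac12(\rho_m-P_m).
\ee
Equation (\ref{kg}) is unchanged, so $q_X=0$. The three parts of $\rho_X$ are nonnegative, and the energy conditions give $0\le h_X\le(D-1)/D$. As before, $H>0$ and $0\le\epsilon\le D$. The latter bounds $1/H$ linearly in $t$, so $a\to\infty$.

The calculation (\ref{Lp}) uses (\ref{Om}) only for sources with $\pi_A>0$, and it is unaffected by the time dependence of $h_X$. So (\ref{int}) holds with the extra term $g_X\Omega_X$, where
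\be
g_X=\mu_*-h_X\ge\frac{1-\epsilon_*}D>0 .
\ee
The derivative of $\Omega_X=1-|x|^2-\sum\Omega_A$ is bounded, and hence $\Omega_X\to0$. We now have $x'=E-h_X\Omega_Xx$, which adds to (\ref{step}) a term that vanishes as $\tau\to\infty$. The rest of the proof of (a), with $f_A$ formed from the original sources, is unchanged.

The threshold $\epsilon_*=1$ cannot be raised. Adding any uncoupled source with $w<1$ to the list produces the replacement
\be
\epsilon_*\ \longrightarrow\ \min\left\{\epsilon_*,\ \tfrac12D(1+w)\right\}.
\ee
Indeed, if its $h$ is at most $\mu_*$, then (\ref{test}) still holds and $W_*$ is unchanged. If its $h$ is larger (with $\mu_*=0$ in case (b)), the new maximizer lies outside the old hull. The added source then has $\pi>0$ and $g=0$, so the new $\mu_*$ equals its $h$.

In particular, if the flat model has $\epsilon_*>1$, curvature keeps a finite share of the energy in the open model. Then $\dot a$ tends to a constant and there is no event horizon. This extends the single-field observation of \cite{atw} to arbitrary couplings.

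Hair can survive if it couples to $\phi$, and this too can fit into (\ref{src}). For example, take $D=3$, $V=V_0e^{-\lambda\phi}$ with $\lambda^2<6$, and a gauge field with Lagrangian $-\frac14e^{-2c\phi}F^2$. Let an electric field point along the axis of an axisymmetric Bianchi I universe, whose scale factors are $ae^{-2\chi/\sqrt6}$ along the axis and $ae^{\chi/\sqrt6}$ across it. Then $\chi$ is a second canonical scalar, $\rho_E\propto a^{-4}e^{2c\phi-4\chi/\sqrt6}$, and
\be
W_V=(1,\ \lambda/\sqrt6,\ 0),\qquad W_E=(1/3,\ -2c/\sqrt6,\ 2/3).
\ee
By (\ref{test}), $W_*=W_V$ exactly when $\lambda^2+2c\lambda\le4$. Otherwise $W_*$ lies strictly between the two vectors, because $W_E$ is spacelike. This reproduces the threshold for anisotropic power-law inflation found in \cite{ksw}, and (a) shows that the anisotropic solution then attracts every such universe.

\section{Assistance}

We can now return to the sum rule, in flat space with $D=3$. Write a scaling solution as $a\propto t^p$, $\dot\phi=k/t$ and $\rho_A=r_A/t^2$, with $p>1/3$ and $r_A\ge0$. Its equations are
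\be
(3p-1)k=\sum_Ar_A\lambda_A,\qquad p=\tfrac12|k|^2+\tfrac12\sum_A(1+w_A)r_A,
\label{pk}
\ee
together with equality, for each source present, in
\be
3(1+w_A)p+\lambda_A\cdot k\ge2 .
\label{pktest}
\ee
The Friedmann constraint follows on contracting the first of (\ref{pk}) with $k$. The test (\ref{test}) is that (\ref{pktest}) hold for all $A$.

Take $V=\sum V_ie^{-\lambda_i\phi_i}$ with $V_i,\lambda_i>0$, and give each $\phi_i$ a moving axion with kinetic function $e^{-b_i\phi_i}$. Then every expanding solution has $Ht\to p$, where
\be
p=\max\left\{\ \sum_i\frac2{\lambda_i^2},\quad
\max_i\frac13\Big(1+\frac{b_i}{\lambda_i}\Big),\quad\frac13\ \right\}.
\label{newsum}
\ee
Potentials assist one another, but only the most favorable axion counts. The first entry is (\ref{sum}). For a single pair, the second is the exponent of \cite{st,cusp}.

To verify (\ref{newsum}), call the first entry $p_0$ and suppose that $p>1/3$. With $k_i=2/\lambda_i$, all of the inequalities (\ref{pktest}) hold, and those for the potentials are saturated. If $p=p_0$, let all the axions be absent. If $p>p_0$, let one axion $j$ that attains the maximum be present with $r_\zeta=p-p_0$; it has $b_j>0$ and saturates (\ref{pktest}). In both cases (\ref{pk}) is solved by giving the potential terms the positive amplitudes
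\be
r_i=\frac{(3p-1)k_i+\delta_{ij}b_jr_\zeta}{\lambda_i},
\ee
with $r_\zeta=0$ in the first case. Finally, if $p=1/3$, then $p_0\le1/3$ and all $b_i\le0$. The vector $n_i=\sqrt6/\lambda_i$ then satisfies (\ref{sep}), and (b) applies.

It is natural to suppose, with \cite{stt2}, that the attractor always has the smallest $\epsilon$ among the scaling solutions. Equation (\ref{fix}) shows how far this is true, in any dimension. Let tildes refer to a competing scaling solution with $\tilde\mu>0$.

If it contains only potential terms, then $\tilde h=1\ge h_*$, and $\tilde\mu=\ip{\tilde W}{\tilde W}\le\ip{W_*}{W_*}/h_*=\mu_*$. One consequence is that axions and fluids, however coupled, never raise $\epsilon_*$ above the value given by the potential alone. If instead the competitor contains an uncoupled source $A$, then $\tilde\mu=h_A=\ip{W_A}{U_*}\le\mu_*$. {\it The conjecture therefore holds for arbitrary positive exponential potentials with uncoupled fluids and negative curvature.}

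{\it It also holds with axions added if there is only one scalar.} In the remaining case an axion $A$ is present, so $\tilde\mu=-q_A\tilde x$. If $\tilde\mu>\mu_*$, then (\ref{gap}) gives
\be
\tilde h(1-\tilde xx_*)\le\mu_*<\tilde\mu=\tilde h(1-\tilde x^2).
\ee
Thus $x_*=\kappa\tilde x$ with $\kappa>1$. But then $\ip{W_A}{U_*}=\kappa\tilde\mu>\mu_*$, contradicting (\ref{gap}).

{\it With two scalars and one axion, the conjecture fails.} In four dimensions, consider
\begin{gather}
V=V_1e^{-\frac32\phi_1-\phi_2}+V_2e^{-\lambda\phi_1},\qquad \sqrt2<\lambda<\tfrac32,\nonumber\\
\rho_\zeta=\tfrac12e^{-\frac52\phi_1-5\phi_2}\dot\zeta^2 .
\end{gather}
There is an inflating scaling solution, in which the first potential term and the axion are present:
\be
p=\frac{32}{31},\qquad k=\Big(\frac{36}{31},\frac8{31}\Big),\qquad
r_1=\frac{2080}{961},\qquad r_\zeta=\frac{312}{961}.
\label{infl}
\ee
Both sides of the first equation in (\ref{pk}) equal $(2340,520)/961$, and the second reads $992/961=(680+312)/961$. Both sources saturate (\ref{pktest}), since $(54+8)/31=(192-90-40)/31=2$.

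There is also a decelerating scaling solution, in which only the second potential term is present:
\be
p=\frac2{\lambda^2},\qquad k=\Big(\frac2\lambda,0\Big),\qquad r_2=(3p-1)p .
\label{dec}
\ee
For the two absent sources, (\ref{pktest}) requires $3/\lambda\ge2$ and $12/\lambda^2-5/\lambda\ge2$. Both hold strictly for $\lambda<3/2$. By (a), every expanding flat solution therefore has
\be
\epsilon\to\frac{\lambda^2}2>1,\qquad\hbox{although (\ref{infl}) has}\quad\epsilon=\frac{31}{32}.
\ee
As a check on (\ref{rule}), $\ip WW$ is $325/552$ for (\ref{infl}), and $1-\lambda^2/6>5/8$ for (\ref{dec}).

Here I have taken a physical scaling solution to be any fixed point with nonnegative energy densities. If one also demands that no absent source grow, then (\ref{test}) leaves at most one candidate for $(x,\epsilon)$ with $\epsilon<D$, and (a) proves that it is the attractor. There is then no minimization left to perform.

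The example shows that axions can reverse the logic of assistance. Without them, a further positive exponential in the potential can only lower $\epsilon_*$ or leave it unchanged. Here, when $V_2=0$, every expanding solution with $Q\ne0$ approaches (\ref{infl}) and inflates forever. Any $V_2>0$, however small, brings that inflation to an end.

\end{document}
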